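# The burning number of a random tree is asymptotically Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be a Bienaymé tree conditioned to have $n$ vertices, whose offspring distribution has mean $1$, variance $\sigma^2>0$ and finite moments of all orders. We prove a central limit theorem for the burning number of $T_n$. It is centred at $(\kappa n/\sigma^2)^{1/3}$ and has non-degenerate Gaussian fluctuations of order $(n/\sigma^2)^{1/6}$, with universal constants. For these trees this gives the limit theory asked for by Devroye, Eide and Prałat. The previous bounds differed by a factor of two.

The constant $\kappa$ solves a variational problem on the Brownian continuum random tree. We show that, up to an error smaller than the fluctuations, optimal burning is equivalent to finding a cheapest cover by balls, under a uniquely determined price for each radius. We also obtain central limit theorems for the packing and covering numbers of the continuum random tree.

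## 1. Introduction

All balls are closed unless stated otherwise. We study two ways of covering a tree by balls.

**Definition 1.1 (Burning number).** Let $X$ be a finite tree with its graph distance, or a compact $\mathbb R$-tree. Its *burning number* $\mathcal B(X)$ is the least $k$ such that $X$ is a union of $k$ balls with radii $0,1,\dots,k-1$.

**Definition 1.2 (Weighted covering number).** A *weight* is a non-decreasing, right-continuous function $w:[0,1]\to[0,\infty)$. A *cover* of a compact $\mathbb R$-tree $X$ is a finite family of balls with radii $r_i\in[0,1]$ whose union is $X$. Its *$w$-cost* is $\sum_i w(r_i)$, and $C_w(X)$ is the infimum of the $w$-costs of all covers.

The burning number [6] is the number of rounds needed to burn a graph when one new fire is lit in each round and fires spread at unit speed. It is NP-hard to compute even on trees [5].

Devroye, Eide and Prałat [8] proved that the burning number of a critical, finite variance Bienaymé tree with $n$ vertices has order $n^{1/3}$. They asked when there is a universal leading constant, and they asked for a limit theory. Atamanchuk, Briend, Donderwinkel and Herrera [4] proved laws of large numbers for covers by balls of equal radii. They deduced that the burning number lies between $(a+o(1))n^{1/3}$ and $(2a+o(1))n^{1/3}$, with $a$ depending only on the variance.

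### 1.1. Our contribution

Our main result determines the leading constant and the law of the fluctuations.

**Theorem 1.3.** *There are constants $\kappa,\varsigma\in(0,\infty)$ with the following property. Let $\mu$ be an offspring distribution with mean $1$, variance $\sigma^2>0$ and finite moments of all orders. Let $T_n$ be a $\mu$-Bienaymé tree conditioned to have $n$ vertices, and put $b_n=(\kappa n/\sigma^2)^{1/3}$. Then, as $n\to\infty$ through the possible sizes,*
$$\frac{\mathcal B(T_n)-b_n}{\sqrt{b_n}}\xrightarrow{d}\mathcal N(0,\varsigma^2).$$

This includes uniform labelled trees, uniform plane trees and uniform $d$-ary trees. The moment assumption is stronger than that of [4, 8]. We do not treat all distributions of finite variance.

Let $\mathcal T$ be the Brownian continuum random tree (CRT), coded by twice the normalised Brownian excursion [1, 2]. Write $\mathcal T_M=\sqrt M\,\mathcal T$ for the CRT of *mass* $M$.

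**Theorem 1.4.** *With the same constants, as $M\to\infty$,*
$$\frac{\mathcal B(\mathcal T_M)-(\kappa M)^{1/3}}{(\kappa M)^{1/6}}\xrightarrow{d}\mathcal N(0,\varsigma^2).$$

The constants come from a limit theorem for weighted covers.

**Theorem 1.5.** *For every weight $w$ there are $c(w),v(w)\ge0$ such that $|\mathbf E\,C_w(\mathcal T_M)-c(w)M|\le 15\,w(1)$ for all $M>0$, and, as $M\to\infty$,*
$$M^{-1/2}\big(C_w(\mathcal T_M)-c(w)M\big)\xrightarrow{d}\mathcal N(0,v(w)).$$
*If $c(w)>0$, then $v(w)>0$.*

We will show that
$$\kappa=\max\Big\{c(w):\int_0^1w(r)\,dr=1\Big\},\qquad \varsigma^2=\frac{v(w_*)}{9\kappa},\tag{1}$$
where the maximiser $w_*$ is unique on $[0,1)$. We do not have a closed form for $\kappa$.

**Application to packing and covering.** As in [4], let $\mathcal C_\delta$ be the least number of open balls of radius $\delta$ needed to cover a space, and let $\mathcal P_\delta$ be the largest size of a $\delta$-separated set. Write $\mathbf 1$ for the constant weight. The following refines the law of large numbers in [4, Theorem 1.6].

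**Corollary 1.6.** *As $\delta\to0$, $\delta\big(\mathcal C_\delta(\mathcal T)-c(\mathbf 1)\delta^{-2}\big)\xrightarrow{d}\mathcal N(0,v(\mathbf 1))$, and $v(\mathbf 1)>0$. The same holds with $\mathcal P_{2\delta}$ in place of $\mathcal C_\delta$.*

*Proof.* With $M=\delta^{-2}$ we have $C_{\mathbf 1}(\mathcal T_M)\le\mathcal C_\delta(\mathcal T)\le C_{\mathbf 1}(\mathcal T_{M+1})$. Since $\mathbf E\,C_{\mathbf 1}(\mathcal T_M)\to\infty$, we have $c(\mathbf 1)>0$. Now apply Theorem 1.5 and the identity $\mathcal P_{2\delta}=\mathcal C_\delta$ of [4, Proposition 1.9]. ∎

### 1.2. Outline of the paper

Section 3 proves Theorem 1.5 and the existence of a maximiser in (1).

**Proposition 1.7.** *Let $\kappa=\sup\{c(w):\int w=1\}$. Then $c(\mathbf 1)\le\kappa\le\frac{27}4c(\mathbf 1)$. The supremum is attained by a weight $w_*$ satisfying $r^2\le w_*(r)\le4$ on $[0,1]$.*

Fix such a $w_*$ and write $C_*=C_{w_*}$. The *profile* of a cover is the function $N(y)=\#\{i:r_i\ge y\}$ on $[0,1]$. The radii available for burning in $k$ rounds, divided by $k$, have profile close to $k(1-y)$. We therefore define the *defect*
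$$D(X)=\inf_{\text{covers of }X}\ \sup_{0\le y\le 1}\big(N(y)-C_*(X)(1-y)\big)\ \ge 0.$$
The main step, which occupies Sections 4–6, shows that the defect is smaller than the fluctuations of $C_*$.

**Proposition 1.8.** *As $M\to\infty$, $D(\mathcal T_M)/\sqrt M\to0$ in probability.*

*Proof of Theorem 1.4.* Let $X/k$ denote $X$ with its distances divided by $k$. If $\mathcal B(X)\le k$, then
$$C_*(X/k)\le\sum_{i=0}^{k-1}w_*(i/k)\le k.$$
Conversely, suppose that $C_*(X/k)\le k$ and $D(X/k)<d$ for an integer $d$. Then $X/k$ has a cover with $N(y)\le k(1-y)+d$. Its $i$th largest radius satisfies $kr_i\le k+d-i$, so $\mathcal B(X)\le k+d$.

Put $b=(\kappa M)^{1/3}$, fix $x\in\mathbb R$, and let $k=\lfloor b+x\sqrt b\rfloor$. Then $\mathcal T_M/k=\mathcal T_{M'}$, where $M'=M/k^2\sim b/\kappa$ and $k-\kappa M'=3x\sqrt b+O(1)$. By Theorem 1.5,
$$\mathbf P\{C_*(\mathcal T_{M'})\le k\}\to\Phi(x/\varsigma),$$
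where $\Phi$ is the standard normal distribution function. By Proposition 1.8, for every $\varepsilon>0$,
$$\mathbf P\{\mathcal B(\mathcal T_M)\le k\}\le\mathbf P\{C_*(\mathcal T_{M'})\le k\}\le\mathbf P\{\mathcal B(\mathcal T_M)\le k+\varepsilon\sqrt b\}+o(1).$$
The theorem follows. ∎

Section 7 transfers this result to discrete trees.

**Proposition 1.9.** *In the setting of Theorem 1.3, $T_n$ can be coupled with $\mathcal T_{M_n}$, where $M_n$ is independent of $\mathcal T$ and $|\sigma^2M_n-n|\le2n^{5/8}$, so that $|\mathcal B(T_n)-\mathcal B(\mathcal T_{M_n})|\le n^{1/7}$ with probability tending to $1$.*

*Proof of Theorem 1.3.* We have $(\kappa M_n)^{1/3}=b_n+o(1)$ and $n^{1/7}=o(\sqrt{b_n})$. Apply Theorem 1.4 conditionally on $M_n$. ∎

### 1.3. Prices and the limiting constant

We explain the idea behind (1). Each weight $w$ gives a lower bound on the burning number, because the balls used for burning must cost at least as much as the cheapest cover. The weight $w_*$ gives the best such bound. By duality, its cheapest covers can be chosen so that the radii are uniformly distributed on average.

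At the scale of burning there are about $k$ balls, and their actual profile differs from its average by order $\sqrt k$. This is the order of the fluctuations that we want to identify, so the difference cannot be removed by adding balls. Instead, we set aside a part of the tree that needs a large multiple of $\sqrt k$ balls, and change the way it is covered. Uniqueness of $w_*$ implies that this part can exchange balls of different radii at the prices $w_*$, with negligible loss. The whole profile then matters only through its total price.

Several ingredients come from earlier work. Random covers with nearly uniform radii were introduced by Norin and Turcotte [13] to prove the Burning Number Conjecture asymptotically. Wu and Lu [15] proved a duality theorem for such covers of a fixed tree. Renewal equations based on the self-similarity of the CRT were used by Croydon and Hambly [7], and central limit theorems for fragmentation recursions appear in Janson and Neininger [12]. Comparing trees through a skeleton spanned by random points follows [4].

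## 2. Tree formalisms and tools

Until Section 7, a *tree* is a compact $\mathbb R$-tree. The letter $K$ denotes constants that may change from line to line.

### 2.1. Covers

We identify a weight $w$ with the finite measure $\omega$ on $[0,1]$ for which $w(r)=\omega[0,r]$. A cover with profile $N$ then has $w$-cost $\int N\,d\omega$, and $\int w=\int(1-y)\,d\omega$. The measure of $w_*$ is denoted by $\omega_*$. We write $H=C_{\mathbf 1}$, so that $C_w\le w(1)H$. The *reach* of the ball $B(z,r)$ at a point $x$ is $r-d(z,x)$.

By right-continuity, $C_w$ can be computed using rational radii. The condition that a given list of radii can cover a given tree is closed in the radii and in the Gromov–Hausdorff topology. In particular, $C_w$ is measurable.

**Lemma 2.1.**

1. *If $X'$ is a subtree of $X$, or $X'=\theta X$ with $\theta\le1$, then $C_w(X')\le C_w(X)$.*
2. *If $X$ is obtained by gluing trees $X_1,\dots,X_j$ at points, then $0\le\sum_iC_w(X_i)-C_w(X)\le2j\,w(1)$.*
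3. *The map $\omega\mapsto C_w(X)$ is homogeneous, superadditive and upper semicontinuous for weak convergence. If $X$ is random and $\mathbf EH(X)<\infty$, the same holds for $\omega\mapsto\mathbf EC_w(X)$.*

*Proof.* For (1), project the centres onto $X'$, or rescale the cover. For (2), covers of the $X_i$ combine to cover $X$. Conversely, assign each ball in a cover of $X$ to one $X_i$ containing its centre, and give each $X_i$ a unit ball at each of its gluing points. This adds at most $2j$ balls. For (3), $C_w(X)$ is an infimum of the linear maps $\omega\mapsto\int N\,d\omega$, and each $N$ is bounded and upper semicontinuous. Fatou's lemma handles the expectation. ∎

### 2.2. Self-similarity of the CRT

The Hölder constant of order $1/3$ of the Brownian excursion has all moments. Hence the diameter of $\mathcal T_M$ and $H(\mathcal T_M)$ have all moments, bounded by polynomials in $M$.

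We give a CRT two *ends*: its root and a point sampled from its mass measure. The following is Aldous's recursive self-similarity [3]; see also [7].

**Fact 2.2.** *Let $m\ge1$. Take a uniform planted binary tree with $m$ labelled leaves, and an independent $\mathrm{Dirichlet}(\frac12,\dots,\frac12)$ vector $(\Delta_i)$ indexed by its $2m-1$ edges. Replace each edge $i$ by a conditionally independent CRT of mass $M\Delta_i$, glued at its ends. The result is distributed as $\mathcal T_M$, with its root and $m$ points sampled from its mass measure.*

The case $m=2$ is the decomposition into three parts in [3]. The general case follows by induction, on applying it inside the part that contains the next sample.

A *piece* is a CRT, with its ends, whose mass is an independent $\mathrm{Gamma}(\frac12)$ variable. If $M$ has law $\mathrm{Gamma}(m-\frac12)$, the parts in Fact 2.2 are independent pieces. The ends of $\mathcal T$ are at a Rayleigh distance, so the distance between the ends of a piece is exponential with rate $\sqrt2$.

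Let $\mathbf T$ be a planted Bienaymé tree with offspring distribution $\frac12\delta_0+\frac12\delta_2$, with its edges replaced by independent pieces. It has $m$ leaves with probability $\Gamma(m-\frac12)/(2\sqrt\pi\,m!)$. Summing over $m$ shows that $\mathbf T$ is a CRT with an independent random mass of density
$$\frac{1-e^{-s}}{2\sqrt\pi}\,s^{-3/2},\qquad s>0.\tag{2}$$

### 2.3. Sums of monotone functions

**Fact 2.3.** *Let $Y$ be a non-negative, non-increasing, left-continuous random function on an interval $I\subseteq[0,1]$, and let $F=\sup_IY$. Let $S_j=\sum_{i\le j}(Y_i-\mathbf EY)$, where the $Y_i$ are independent copies of $Y$.*

1. *If $\mathbf EF<\infty$, then $\sup_I|S_j|/j\to0$ almost surely.*
2. *$\mathbf E\sup_I|S_j|^2\le Kj\,\mathbf EF^2$, with $K$ absolute.*
3. *If $I=[0,1]$, $\mathbf EF^2<\infty$ and $Y$ is continuous in $L^2$, then $S_j/\sqrt j$ converges in distribution, for the uniform norm, to a continuous process.*

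Indeed, the variables $Y(y)$, $y\in I$, are ordered, so their subgraphs are nested and form a Vapnik–Chervonenkis class. The statements are then Theorems 2.4.3, 2.14.1 and 2.5.2 of [14], combined with the entropy bound in Theorem 2.6.7 there.

## 3. Weighted covering numbers are Gaussian

Let $\Delta$ have density $\frac12x^{-1/2}$ on $(0,1)$, which is the law of each $\Delta_i$ when $m=2$. Write $\mathcal AF(M)=3\,\mathbf EF(M\Delta)$. The next lemma is proved in Appendix A.

**Lemma 3.1.** *Let $F:(0,\infty)\to[0,\infty)$ be measurable and bounded on bounded sets.*

1. *If $|F-\mathcal AF|\le K(1+M)^\gamma$ with $0\le\gamma<1$, then $F(M)=cM+O((1+M)^\gamma)$ for some $c\ge 0$. When $\gamma=0$ the error is at most $5K/2$.*
2. *If $F\le\frac54\mathcal AF+K(1+M)^\gamma$ with $\gamma\ge\frac32$, then $F(M)=O((1+M)^\gamma)$.*

*Proof of Theorem 1.5.* Let $F(M)=\mathbf EC_w(\mathcal T_M)$. Fact 2.2 with $m=2$ and Lemma 2.1 give $|F-\mathcal AF|\le6w(1)$. Lemma 3.1 gives the estimate for the mean.

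Let $Z_M=C_w(\mathcal T_M)-F(M)$. The estimate for the mean and Lemma 2.1 imply that, for any $m$,
$$Z_M=\sum_{i=1}^{2m-1}Z^{(i)}+O(m).\tag{3}$$
Here the error bound is deterministic, and given the masses, the $Z^{(i)}$ are independent, centred and distributed as $Z_{M\Delta_i}$.

Let $V(M)=\mathbf EZ_M^2$ and take $m=2$. Then $V\le\frac54\mathcal AV+K$, so $V=O((1+M)^{3/2})$. Hence $|V-\mathcal AV|\le K(1+\sqrt V)=O((1+M)^{3/4})$, and therefore
$$V(M)=v(w)M+O((1+M)^{3/4})$$
for some $v(w)\ge0$. Expanding the fourth power in (3) now shows that $V_4(M)=\mathbf EZ_M^4$ satisfies $V_4\le\frac54\mathcal AV_4+K(1+M)^2$. Thus $V_4=O((1+M)^2)$.

Next take $m=\lceil M^{1/3}\rceil$. The error in (3) is $o(\sqrt M)$. Given the masses, the variance of the sum is $v(w)M+O(m^{1/4}M^{3/4})$. The fourth moments sum to $O(m+M^2\sum_i\Delta_i^2)$, which is $o(M^2)$ in probability. Lyapunov's theorem gives the Gaussian limit.

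Finally, suppose that $c(w)>0$, and fix $s$ with $F(s)>20w(1)$. Uniformly over masses in $[s,2s]$, the cost of a CRT is at least $20w(1)$ with probability bounded below, by Lemma 2.1(1). It is also at most $w(1)$ with probability bounded below, since the diameter may be at most $1$.

Take $m=\lceil M\rceil$, and condition on the binary tree and the masses. The parts $P_i$ are then independent, so
$$\operatorname{Var}C_w(\mathcal T_M)\ge\sum_i\operatorname{Var}\mathbf E[C_w(\mathcal T_M)\mid P_i].$$
By Lemma 2.1(2), the $i$th conditional expectation is within $6w(1)$ of $C_w(P_i)$ plus a constant. Each part with mass in $[s,2s]$ therefore contributes at least a fixed positive amount. The expected number of such parts has order $M$, because $M\Delta_i$ converges in law to $\mathrm{Gamma}(\frac12)$. Hence $v(w)>0$. ∎

*Proof of Proposition 1.7.* Using only balls of radius $r$ gives
$$c(w)\le w(r)\,c(\mathbf 1)/r^2.\tag{4}$$
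Since $\int w\ge w(\frac23)/3$, we get $c(\mathbf 1)\le\kappa\le\frac{27}4c(\mathbf 1)$. Also $c(w)\le\kappa\int w$ for every weight.

Given $\theta<1$, choose $w$ with $\int w=1$ and $c(w)\ge\theta\kappa$. Put $w_\theta(r)=w(\theta r)$. Rescaling covers gives $c(w_\theta)\ge\theta^2c(w)$, so
$$\theta^3\kappa\le c(w_\theta)\le\kappa\int w_\theta\le\frac\kappa\theta\big(1-(1-\theta)w(\theta)\big).$$
Thus $w_\theta(1)=w(\theta)\le(1-\theta^4)/(1-\theta)\le4$. Also $\int w_\theta\le1$.

Let $\omega_*$ be a weak limit point of the corresponding measures as $\theta\to1$. On weights bounded by $4$, the function $c$ is the uniform limit of $\mathbf EC_w(\mathcal T_M)/M$, so it is upper semicontinuous. Hence $c(w_*)\ge\kappa$ and $\int w_*\le1$, and both must be equalities. Finally, (4) gives $w_*(r)\ge r^2$. ∎

## 4. Cutting the CRT into blocks

The error in Lemma 2.1(2) is too large for our purposes. In this section we find points at which $\mathbf T$ can be cut with no error.

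### 4.1. Forcing balls into a cover

A *pattern* is a finite metric tree $t$, with two distinguished points and finitely many *demands* $(x_i,e_i)\in t\times(0,1)$. Let $t^Q$ be obtained from $t$ by attaching $Q$ segments of length $e_i$ at each $x_i$.

**Lemma 4.1.** *For every pattern and all $\varepsilon,L>0$, there is $Q$ such that a piece $P$ has the following properties with positive probability.*

1. *There is a map $\phi:t^Q\to P$ that sends the distinguished points to the ends, changes distances by at most $\varepsilon$, and has $\varepsilon$-dense image.*
2. *Every cover of $P$ with $w_*$-cost at most $L$ contains, for each $i$, a ball with reach at least $e_i-3\varepsilon$ at $\phi(x_i)$.*

We say that a ball as in (2) *serves* the demand $(x_i,e_i)$.

*Proof.* There is $a>0$ such that, with positive probability, a piece has diameter at most $\varepsilon/2$ and $C_*\ge a$. Otherwise, almost every piece of diameter at most $\varepsilon/2$ would have $C_*=0$. The parts in Fact 2.2 have laws absolutely continuous with respect to that of a piece, and their largest diameter tends to $0$ in probability as $m\to\infty$. We would obtain $C_*(\mathcal T_M)=0$, contradicting $c(w_*)>0$.

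Choose $Q>L/a$. Represent $t^Q$ as a planted binary tree with non-negative edge lengths, rooted at one distinguished point and with a leaf at the other. Include a leaf edge of length $0$ at the tip of each added segment.

Replace the edges by independent pieces. Require the pieces at the tips to be as in the first paragraph. Require every other piece to lie within $\eta$ of the path between its ends, and this path to have the prescribed length up to $\eta$. Each requirement has positive probability, since the Brownian excursion has full support. For small $\eta$, the glued tree satisfies (1). By Fact 2.2, its law with the two distinguished points is absolutely continuous with respect to that of a piece.

To prove (2), fix a demand $(x,e)$. For small $\eta$, its $Q$ tip pieces lie within $e+\varepsilon$ of $\phi(x)$, and are at mutual distances at least $2e-2\varepsilon$. Since $Qa>L$, some ball $B(z,r)$ of the cover contains points $u,u'$ from two different tip pieces. The four-point inequality for trees gives
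$$d(z,\phi(x))+d(u,u')\le r+e+\varepsilon.$$
So the reach of this ball at $\phi(x)$ is at least $e-3\varepsilon$. ∎

Call a piece $P$ *good* if its ends are more than $1$ apart and it contains a point $o$ such that:

- $P\subseteq B(o,1)$, and both ends are more than $0.3$ from $o$;
- every point within distance $1$ of an end lies in $B(o,0.7)$;
- every cover of $P$ with $w_*$-cost at most $25$ contains a ball with reach at least $0.7$ at $o$.

A piece is good with positive probability. To see this, apply Lemma 4.1 with $\varepsilon=0.01$ and $L=25$ to a segment of length $1.2$, with its endpoints distinguished and a demand of size $0.8$ at its midpoint.

### 4.2. Blocks

Let $\mathbf T'$ be obtained from $\mathbf T$ by replacing the root piece by an independent piece conditioned to be good. A *gate* is an internal vertex of the binary tree whose three incident pieces are good. Separating these three pieces at every gate cuts $\mathbf T'$ into *blocks*.

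**Lemma 4.2.** *If $w_*\le w\le5$, then $C_w(\mathbf T')$ is the sum of $C_w$ over the blocks.*

*Proof.* Take a cover of $\mathbf T'$ and a good piece $P$. Consider the balls centred in $P$ other than at its ends. If their $w$-cost exceeds $15$, replace them by unit balls at $o$ and at the two ends. This gives a cover and does not increase the cost. Otherwise, together with unit balls at the ends, they cover $P$ at $w_*$-cost at most $25$. One of them must then have reach at least $0.7$ at $o$.

We may thus assume that each good piece has a ball containing $B(o,0.7)$, centred in that piece and not at an end.

Suppose that a point of a block is covered by a ball centred at a gate or outside the block. It lies within distance $1$ of a gate of the block. It therefore belongs to the good piece at that gate, and to the ball just found. So each block is covered by the balls centred in it away from its gates. The reverse inequality is Lemma 2.1(2). ∎

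Explore $\mathbf T'$ from the root. Above each gate there are two independent copies of $\mathbf T'$. The blocks therefore form a Bienaymé tree whose individuals are independent copies of the root block $\Lambda$. The offspring number $\chi$ is twice the number of gates at the top of $\Lambda$.

The pieces in $\Lambda$ form a two-type branching process with at most two children per individual. If $p\in(0,1)$ is the probability of being good, its mean matrix has rows $(p-p^2,1-p)$ and $(p,1-p)$. It is subcritical, so the number of pieces has an exponential tail. Hence $\chi$, $H(\Lambda)$ and the mass of $\Lambda$ have all moments. Since $\mathbf T'$ has finitely many pieces, with infinite expected number, $\mathbf E\chi=1$.

Let $J$ be the number of blocks. The cycle lemma and the local limit theorem give two standard facts.

- For odd $j$, $\mathbf P\{J=j\}$ has order $j^{-3/2}$.
- Given $J=j$, a uniform cyclic shift of the depth-first list of blocks is an i.i.d. list conditioned on $\sum_i\chi_i=j-1$. Each half of this list has density at most $K$ with respect to the i.i.d. law.

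In particular, laws of large numbers for blocks hold given $J=j$, as $j\to\infty$. Put
$$g(w)=\mathbf EC_w(\Lambda),\qquad \bar m=\mathbf E\,\mathrm{mass}(\Lambda),\qquad\lambda=\kappa\bar m.$$

**Lemma 4.3.** *We have $g(w_*)=\lambda$, and $g(w)\le\lambda\int w$ for every weight $w$.*

*Proof.* Suppose first that $w_*\le w\le5$. The event $\{J\ge t\}$ has probability of order $t^{-1/2}$. Given this event, Lemma 4.2 shows that $C_w(\mathbf T)/\mathrm{mass}(\mathbf T)\to g(w)/\bar m$ in probability as $t\to\infty$, and $\mathrm{mass}(\mathbf T)\ge\bar mt/2$ with probability tending to $1$. Changing the root piece is harmless here, because the mass and the value of $H$ for each root piece have all moments.

On the other hand, (2) and Theorem 1.5 give, for every $\varepsilon>0$,
$$\mathbf P\big\{\mathrm{mass}(\mathbf T)\ge\bar mt/2,\ |C_w(\mathbf T)/\mathrm{mass}(\mathbf T)-c(w)|>\varepsilon\big\}=o(t^{-1/2}).$$
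Hence $g(w)=\bar m\,c(w)$. In particular $g(w_*)=\lambda$.

For a general weight we may assume that $w\le1$. Then
$$\lambda+g(w)\le g(w_*+w)=\bar m\,c(w_*+w)\le\lambda\Big(1+\int w\Big).\qquad∎$$

## 5. Uniqueness of the optimal weight

**Proposition 5.1.** *If $g(w)=\lambda\int w$, then $w$ is a multiple of $w_*$ on $[0,1)$.*

*Proof.* Assume that $w\le1$, and put $w_0=w_*$ and $w_1=w_*+w$. Superadditivity and Lemma 4.3 give $g(w_0+w_1)=g(w_0)+g(w_1)$. Therefore
$$C_{w_0+w_1}(\Lambda)=C_{w_0}(\Lambda)+C_{w_1}(\Lambda)\quad\text{almost surely}.\tag{5}$$
Suppose that the conclusion fails. Then there is a common continuity point $y\in(0,1)$ at which the ratios $\rho_i=w_i(y)/w_i(1-)$ differ. We contradict (5) by encoding a vertex cover problem in a piece.

*The graph.* For coprime positive integers $p,q$, partition $[0,pq]$ into $q$ intervals of length $p$, and also into $p$ intervals of length $q$. Call these *left* and *right* vertices, respectively. Join two intervals if their interiors meet. The resulting graph $G$ is a tree.

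A vertex cover of $G$ with $i$ left and $j$ right vertices satisfies $ip+jq\ge pq$, since its intervals cover $[0,pq]$. Thus, if left vertices cost $\alpha$ and right vertices cost $\beta$, the cheapest vertex cover costs $\min(q\alpha,p\beta)$.

For a weight $u$, define
$$\Psi(u)=p\,u(1-)+\min\big(q\,u(y),\,p\,u(1-)\big).$$
If $p/q$ lies between $\rho_0$ and $\rho_1$, then
$$\Psi(w_0+w_1)-\Psi(w_0)-\Psi(w_1)=q\min_{i=0,1}w_i(1-)\,|\rho_i-p/q|.$$
Choose $q$ large and $p/q$ near $(\rho_0+\rho_1)/2$, so that this is at least $20$.

*The pattern.* Let $\tau>0$ be small. Give each edge of $G$ length $1-y+\tau$. On each edge put a demand of size $y$, at distance $2\tau$ from the left endpoint. At each right vertex attach a segment of length $4\tau$, with an *auxiliary* demand of size $1-\tau$ at its tip. Let $P$ be given by Lemma 4.1, with $\varepsilon=\tau/10$, $L=18p$ and any distinguished points. Let $u\in\{w_0,w_1,w_0+w_1\}$, so that $w_*\le u\le9$.

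In $t^Q$, balls of radius $1-\tau$ at the auxiliary demands cover everything except parts of the segments attached at the edge demands. The segments belonging to all edges at a left vertex lie in one ball of radius $y+2\tau$. Those belonging to all edges at a right vertex lie in one ball of radius $1-\tau$. Enlarging these radii by $2\varepsilon$ gives covers of $P$, so
$$C_u(P)\le p\,u(1-)+\min\big(q\,u(y+3\tau),\,p\,u(1-)\big).$$

For the lower bound it suffices to consider covers of $u$-cost at most $18p$, and these serve all demands. A ball serving two demands $(x,e)$ and $(x',e')$ has radius at least $\frac12(e+e'+d(x,x'))-\tau/2$. The quantity $\frac12(e+e'+d(x,x'))$ is:

- at least $1+\tau$ if one of the demands is auxiliary;
- at least $1+\tau$ if they lie on disjoint edges of $G$;
- equal to $1-\tau$ if their edges share a right vertex.

So each auxiliary demand needs its own ball, of radius at least $1-2\tau$. The edges served by any other ball share a vertex. Either they share a left vertex and the radius is at least $y-\tau$, or they share a right vertex and the radius is at least $1-2\tau$. The vertices so obtained cover $G$, whence
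$$C_u(P)\ge p\,u(1-2\tau)+\min\big(q\,u(y-\tau),\,p\,u(1-2\tau)\big).$$

Both bounds tend to $\Psi(u)$ as $\tau\to0$. For small $\tau$ we therefore have
$$C_{w_0+w_1}(P)-C_{w_0}(P)-C_{w_1}(P)\ge19.$$
With positive probability, $\Lambda$ consists of the good root piece, such a piece $P$, and a piece of diameter at most $1$. Then $C_u(P)\le C_u(\Lambda)\le C_u(P)+2u(1)$. Since $2w_0(1)+2w_1(1)\le18$, this contradicts (5). ∎

If $c(w)=\kappa\int w$ and $w\le 1$, then $w_*+w$ also attains the ratio $\kappa$. The identity $g=\bar m c$ from the proof of Lemma 4.3 applies to it. Thus the maximiser in (1) is unique on $[0,1)$.

## 6. Balancing the radii

### 6.1. Covering one block

A *rule* is a random cover of $\Lambda$, possibly using extra randomness, whose number of balls has finite mean. Its *mean profile* is $\bar N(y)=\mathbf EN(y)$. Mean profiles are upper semicontinuous and form a convex set.

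For each weight, $\inf\int\bar N\,d\omega=g(w)$, where the infimum is over rules. Indeed, choose the first nearly optimal list of rational radii in a fixed enumeration, and use $H(\Lambda)$ unit balls instead if that list is very long.

Fan's minimax theorem [9] allows an infimum and a maximum to be exchanged for a function that is convex in the first variable, and concave and upper semicontinuous in a compact second variable. For continuous $h$ it gives
$$\inf_{\text{rules}}\ \sup_y\big(\bar N(y)-h(y)\big)=\max_{\omega[0,1]=1}\Big(g(w)-\int h\,d\omega\Big).\tag{6}$$

**Lemma 6.1.** *There is a rule with $\bar N(y)=\lambda(1-y)$ whose $w_*$-cost equals $C_*(\Lambda)$ almost surely.*

*Proof.* By (6) and Lemma 4.3, there are rules with $\bar N\le\lambda(1-y)+1/j$ for every $j$. The joint laws of $\Lambda$ and the lists of radii are tight. Since covering is a closed condition, a subsequential limit is a rule, and it satisfies $\bar N\le\lambda(1-y)$.

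Let $\pi$ be the intensity measure of its radii. Replace each radius $r$ by
$$1-\big(\pi(r,1]+U\pi\{r\}\big)/\lambda\ \ge r,$$
with $U$ an independent uniform variable on $[0,1]$. The new intensity is $\lambda$ times Lebesgue measure on $[a,1]$ for some $a\ge0$. The mean cost is $\lambda\int_a^1w_*\le\lambda=\mathbf EC_*(\Lambda)$. So the cost equals $C_*(\Lambda)$ almost surely, and $a=0$ because $w_*(r)\ge r^2$. ∎

The next lemma is where uniqueness is used.

**Lemma 6.2.** *Let $f$ be continuous, with $f(1)=0$ and $\int f\,d\omega_*=0$, and let $\varepsilon>0$. For every sufficiently small $\eta>0$ there is a rule with*
$$\bar N(y)\le\lambda(1-y)+\eta\big(f(y)+\varepsilon\big)\quad\text{for all }y.$$

*Proof.* Otherwise, (6) gives $\eta_j\to0$ and probability measures $\omega_j$ with
$$0\ge g(w_j)-\lambda\int w_j\ge\eta_j\int(f+\varepsilon)\,d\omega_j.$$
A weak limit point $\omega$ satisfies $\int f\,d\omega\le-\varepsilon$. By upper semicontinuity it also satisfies $g(w)=\lambda\int w$. By Proposition 5.1, $\omega$ is a multiple of $\omega_*$ on $[0,1)$. Hence $\int f\,d\omega=0$, a contradiction. ∎

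### 6.2. Covering independent blocks

Let $\Lambda_1,\Lambda_2,\dots$ be independent copies of $\Lambda$, and put
$$D_j=\inf\ \sup_y\ \sum_{i\le j}\big(N_i(y)-C_*(\Lambda_i)(1-y)\big),$$
where the infimum is over the profiles $N_i$ of covers of the $\Lambda_i$.

**Proposition 6.3.** *As $j\to\infty$, $D_j/\sqrt j\to0$ in probability.*

*Proof.* Fix $\varepsilon>0$. We apply the rule of Lemma 6.1 independently to the first $j'$ blocks, where $j'=j-O(\sqrt j)$ is chosen below.

For a threshold $\delta>0$, split the profile of this rule as $N=N^++N^-$, counting the radii at least $\delta$ and less than $\delta$, respectively. Let $A=N^-(0)$ be the number of small balls, and let $C^-$ be their cost. Write $H=H(\Lambda)$. The whole cover costs at most $4H$, so
$$N(y)\le4H/y^2.\tag{7}$$

*Step 1: choice of the threshold.* Let $A_l$ count the radii in $(2^{-l},2^{1-l}]$. Then $\mathbf EA_l=\lambda2^{-l}$ and $A_l\le4^{l+1}H$. Hence
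$$\mathbf E[A_lH]\le\lambda2^{-l/2}+4^{l+1}\,\mathbf E[H^2;H>2^{l/2}].$$
This is summable, since $H$ has all moments. By dominated convergence, $\mathbf E[AH]$ and $\mathbf E(C^-)^2$ tend to $0$ with $\delta$. Put $L=\varepsilon^{-2}$ and fix $\delta$ such that
$$L\,\mathbf E[AH]\le\varepsilon^2,\qquad\mathbf E(C^-)^2\le\varepsilon^3.$$

*Step 2: the small balls.* We do not know that $A$ has finite variance, so we thin these balls. Let $\theta=L/\sqrt j$. Independently in each block, keep the small balls with probability $1/(1+\theta A)$, and otherwise replace them all by a cover with $H$ unit balls. The expected number of added balls is at most $j\theta\,\mathbf E[AH]\le\varepsilon^2\sqrt j$. With probability at least $1-\varepsilon$, at most $\varepsilon\sqrt j$ are added.

Let $Y$ be the profile of the small balls kept in one block. Since $N^-(y)\le A$,
$$\mathbf EN^-(y)-\mathbf EY(y)=\mathbf E\frac{\theta AN^-(y)}{1+\theta A}\ge\theta\,\mathbf EY(y)^2.\tag{8}$$
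Let $I_l=\{y:\mathbf EY(y)^2\le2^l\varepsilon/L\}$ for $l\ge0$, and $I_{-1}=\varnothing$. These intervals increase to $[0,1]$. By monotone convergence, $\mathbf E\sup_{I_l}Y^2\le2^l\varepsilon/L$. Consider the inequality
$$\sum_{i\le j'}Y_i(y)\le j'\,\mathbf EN^-(y)+\varepsilon\sqrt j.\tag{9}$$
If it fails at some $y\in I_l\setminus I_{l-1}$, then (8) and $j'\ge j/2$ show that the centred sum at $y$ exceeds $2^{l-2}\varepsilon\sqrt j$. By Fact 2.3(2), the probability that (9) fails anywhere is at most
$$K\sum_{l\ge0}\frac{2^l\varepsilon/L}{4^l\varepsilon^2}\le K\varepsilon.$$

*Step 3: the large balls.* Let $G_j=j^{-1/2}\sum_{i\le j'}(N_i^+-\mathbf EN^+)$. By (7), $N^+(0)$ has finite variance. The intensity of the radii has no atoms, so $N^+$ is continuous in $L^2$. By Fact 2.3(3), $G_j$ converges to a continuous process that vanishes at $1$.

There is therefore a finite set $\mathcal G$ of continuous functions vanishing at $1$ such that, for large $j$, with probability at least $1-\varepsilon$,
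$$\|G_j-\gamma\|_\infty\le\varepsilon\quad\text{for some }\gamma\in\mathcal G.\tag{10}$$
The set $\mathcal G$ depends only on $\varepsilon$ and the limit process.

*Step 4: the correction.* For $\gamma\in\mathcal G$ put
$$f_\gamma(y)=(1-y)\int\gamma\,d\omega_*-\gamma(y).$$
Since $\int(1-y)\,d\omega_*=1$, Lemma 6.2 applies to $f_\gamma$. Fix $\eta$ that works for all $\gamma\in\mathcal G$. Set $R=\lceil\sqrt j/\eta\rceil$ and $j'=j-R$.

By Fact 2.3(1), with probability tending to $1$, for every $\gamma\in\mathcal G$ the last $R$ blocks have covers with total profile at most
$$R\lambda(1-y)+\sqrt j\,\big(f_\gamma(y)+2\varepsilon\big).$$
Use the covers for the function $\gamma$ in (10). Adding the large, small and unit balls in the first $j'$ blocks, the total profile is at most
$$(1-y)\Big(j\lambda+\sqrt j\int\gamma\,d\omega_*\Big)+5\varepsilon\sqrt j.\tag{11}$$

The rule of Lemma 6.1 has optimal cost, so
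$$\sum_{i\le j}C_*(\Lambda_i)=j\lambda+\sqrt j\int G_j\,d\omega_*+\sum_{i\le j'}(C_i^--\mathbf EC^-)+\sum_{j'<i\le j}(C_*(\Lambda_i)-\lambda).$$
By Chebyshev's inequality, the last two sums are both at least $-\varepsilon\sqrt j$ with probability at least $1-\varepsilon-o(1)$. Since $\omega_*[0,1]\le4$, on this event and (10) we have
$$\sum_{i\le j}C_*(\Lambda_i)\ge j\lambda+\sqrt j\int\gamma\,d\omega_*-6\varepsilon\sqrt j.$$
Comparing with (11) gives $D_j\le11\varepsilon\sqrt j$ with probability at least $1-K\varepsilon-o(1)$, where $K$ is absolute. ∎

### 6.3. Fixing the mass

*Proof of Proposition 1.8.* Given $J=j$, split the cyclically shifted list of blocks into two halves. By Lemma 4.2, $D(\mathbf T')$ is at most the sum of their defects. Each half has bounded density with respect to the i.i.d. law. By Proposition 6.3, $D(\mathbf T')/\sqrt{\mathrm{mass}(\mathbf T')}\to0$ in conditional probability as $j\to\infty$.

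The event $\{J\le t/(4\bar m),\ \mathrm{mass}(\mathbf T')\ge t/2\}$ has probability $O(1/t)$, by Chebyshev's inequality for a sum of $\lfloor t/(4\bar m)\rfloor$ independent block masses.

If $P$ is the root piece of $\mathbf T$, then $D(\mathbf T)\le D(\mathbf T')+H(P)+4$. Indeed, a cover of $\mathbf T'$ yields a cover of $\mathbf T$ on adding $H(P)$ unit balls, and $C_*(\mathbf T)\ge C_*(\mathbf T')-4$. Using the moments of the root pieces again, we conclude that for every $\varepsilon>0$,
$$\mathbf P\big\{\mathrm{mass}(\mathbf T)\ge t,\ D(\mathbf T)>\varepsilon\sqrt{\mathrm{mass}(\mathbf T)}\big\}=o(t^{-1/2}).$$

On $[\varepsilon M,M]$, the density of $M\Delta$ is at most $K\sqrt M$ times the density (2), for large $M$. Taking $t=\varepsilon M$ gives
$$\mathbf P\{D(\mathcal T_{M\Delta})>\varepsilon\sqrt M\}\le\mathbf P\{\Delta<\varepsilon\}+o(1).$$
So $D(\mathcal T_{M\Delta})/\sqrt M\to0$ in probability. By Fact 2.2 and Lemma 2.1(2), $D(\mathcal T_M)$ is at most $24$ plus the sum of three variables distributed as $D(\mathcal T_{M\Delta})$. ∎

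## 7. Burning Bienaymé trees

Let $T$ be an unconditioned $\mu$-Bienaymé tree, with $|T|$ vertices. We first couple $T$ with a CRT of random mass, and then fix its size.

### 7.1. Coupling the skeletons

**Lemma 7.1.** *For large $n$, $T$ can be coupled with $\mathcal T_M$, where $M\ge0$ is independent of $\mathcal T$, so that the following holds with probability $1-O(1/n)$. If $|T|$ or $\sigma^2M$ lies in $[n/2,n]$, then:*

1. *$\big||T|-\sigma^2M\big|\le n^{3/5}$;*
2. *there is a correspondence between $T$ and $\mathcal T_M$ under which corresponding distances differ by at most $n^{1/7}$ whenever one of them is at most $n^{1/3}\log n$.*

*Proof.* A variable has *bounded moments* if each of its moments is bounded uniformly in $n$. Put $q=n^{-1/12}$, $\beta=q\sigma^2$ and $\eta=1/200$.

*Step 1: the discrete skeleton.* Let $\xi$ have law $\mu$ and generating function $\psi$. Mark each vertex of $T$ independently with probability $p$, where $1-q=(1-p)\psi(1-q)$. Then $p\sim\sigma^2q^2/2$, and $T$ has a mark with probability $q$. If it has none, set $M=0$. The probability of having no mark and at least $n/2$ vertices is negligible.

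Otherwise, the marked vertices and their ancestors form a Bienaymé tree $S$. Its offspring distribution is given by $\nu_j=\mathbf P\{\mathrm{Bin}(\xi,q)=j\}/q$ for $j\ge1$. The $i$th factorial moment of $\nu$ is $q^{i-1}$ times that of $\mu$, and $1-\nu_1\sim\beta$.

Cut $S$ into *chains*, which are maximal paths in which every vertex but the last has one child in $S$. The chains form a Bienaymé tree. Its offspring variable $\zeta$ has law $\nu$ conditioned not to equal $1$. The number $G$ of vertices in a chain is geometric with mean $\ell=1/(1-\nu_1)$, and is independent of $\zeta$. The variable $\zeta$ has bounded moments, with
$$\mathbf E\zeta=1,\qquad\mathbf E\zeta(\zeta-1)=\beta\ell.$$
The number of marks in a chain has bounded moments. Its mean is $\ell p/q$, by Wald's identity.

*Step 2: embedding one chain.* Take $\mathcal T_M=(\sqrt2/\beta)\mathbf T$. The paths between the ends of its pieces form its *skeleton*. This is the family tree of a process in which each particle, at rate $\beta$, dies or splits in two with equal probabilities. Each piece has mean mass $\beta^{-2}$.

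We stop the population $Z_t$, started from one particle, by the randomised Skorokhod embedding for simple random walk (see [10]). Put
$$\pi_j=\mathbf P\{\zeta=j\},\qquad u_0=0,\qquad u_j=2\,\mathbf E(\zeta-j)_+\quad(j\ge1),$$
and $\alpha_j=u_j/(u_j+\pi_j)$, with $\alpha_j=0$ if $u_j=0$. While $Z_t=j$, stop at rate $j\beta(1-\alpha_j)/\alpha_j$, and stop at once if $\alpha_j=0$. Each visit to $j$ then ends in a jump with probability $\alpha_j$. Note that $\alpha_1=1$.

A direct calculation gives
$$u_j+\pi_j=\mathbf 1_{\{j=1\}}+\tfrac12(u_{j-1}+u_{j+1}),\qquad u_{-1}=0.$$
So $u_j+\pi_j$ solves the equations whose minimal non-negative solution is the expected number of visits to $j$. The probability of stopping at $j$ is therefore at most $\pi_j$. The process stops almost surely, so equality holds. We may thus call the stopped population $\zeta$.

The same recursion shows that $u_j$ is the expected number of jumps from $j$. The total number $U$ of jumps has mean $\sum_ju_j=\beta\ell$. The stopped martingale is uniformly integrable, because $\mathbf E\zeta=1$. By the Burkholder and Doob inequalities, $U$ has bounded moments. If $\tau$ is the stopping time, then
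$$\mathbf E[\tau\zeta]=\mathbf E\int_0^\tau Z_t\,dt=\mathbf EU/\beta=\ell.\tag{12}$$

Write $\tau=\tau_1+\tau_2$, where $\tau_1$ is the time spent at population $1$. By the Markov property, $\tau_1$ is exponential and independent of $\zeta$. Its mean is $u_1/\beta=\ell+O(1)$, since $\sum_{j\ge2}u_j\le\mathbf E\zeta(\zeta-1)(\zeta-2)=O(q)$.

The variable $\tau_2$ has bounded moments. Indeed, for fixed $j\ge2$ we have $u_j=O(q^{j-1})$, while $\pi_j$ has order $q^{j-2}$ unless $u_j=0$. So the mean holding time $\alpha_j/(j\beta)$ is $O(1)$. All holding times have mean at most $1/\beta$, and the population exceeds a fixed level $j$ with probability at most $u_j$. Conditioning on the jumps and using Cauchy–Schwarz gives
$$\mathbf E\tau_2^i\le K_{i,j}\big(1+\beta^{-i}q^{(j-1)/2}\big),$$
which is bounded for $j=2i+1$.

Set $G=\lceil a\tau_1\rceil$, where $a=1+O(q)$ is chosen so that $\mathbf EG=\ell$. Then $(G,\zeta)$ has the law required in Step 1. The variables $G-\tau$ and $q(G-\ell)$ have bounded moments. By (12) and independence,
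$$\mathbf E[(G-\tau)\zeta]=\mathbf E[(G-\ell)\zeta]=0.\tag{13}$$

Repeat the construction from each surviving particle. This cuts the skeleton of $\mathcal T_M$ into independent *clusters*, each of which supplies one chain of $S$. Given $S$, sample the marks and the rest of $T$. This defines the coupling.

*Step 3: sizes.* List the clusters, chains, pieces and vertices in depth-first order, extending each list to an i.i.d. sequence. For i.i.d. variables with bounded moments, Rosenthal's inequality shows that, outside probability $O(1/n)$, every partial sum of $h\le n$ terms is within $n^\eta\sqrt h$ of its mean.

Apply this to the numbers of jumps in the clusters, the numbers of marks in the chains, and $\beta^2$ times the masses of the pieces. Similarly, the number of marks among the first $h\le3n$ vertices is within $n^\eta q\sqrt n$ of $ph$.

Let $m$ be the number of clusters. The number of pieces equals the total number of jumps. If $|T|\le n$ or $\sigma^2M\le n$, the above estimates and the monotonicity of the partial sums give $m=O(nq^2)$. They then show that both $|T|$ and $\sigma^2M$ equal
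$$m\ell/q+O(n^\eta\sqrt n/q).$$
This proves (1).

*Step 4: distances.* An unmarked subtree is a Bienaymé tree with mean offspring $(1-p)\psi'(1-q)\le\nu_1$. So, outside probability $O(1/n)$, if $|T|\le3n$ then every vertex is within $n^\eta/q$ of $S$. We may also assume that the first $n$ piece diameters, and the first $n$ values of $G$ and $\tau$, are at most $n^\eta/q$.

By the many-to-one formula, expected counts of clusters in a given generation are computed by giving their ancestors independent $\zeta$-biased laws. Under this law, $G-\tau$ and $q(G-\ell)$ have bounded moments, and are centred by (13). A union bound now shows the following, outside probability $O(1/n)$. For each cluster in the first $n$ generations and each $h$, the sums over its $h$ nearest strict ancestors satisfy
$$\Big|\sum(G-\tau)\Big|\le n^\eta\sqrt h,\qquad\Big|\sum(G-\ell)\Big|\le n^\eta\sqrt h/q.$$
If $\sum G$ or $\sum\tau$ is $O(n^{1/3}\log n)$, these bounds force $h=O(n^{1/4}\log n)$. The two sums then differ by $O(n^{1/8+2\eta})$.

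Relate every point in or hanging from a cluster to every vertex in or hanging from its chain. Up to $O(n^\eta/q)$, each distance is the total of two such ancestral sums. This proves (2). ∎

### 7.2. Fixing the size

We use three standard facts [2, 11]. Along the possible sizes, $\mathbf P\{|T|=m\}$ is asymptotic to a constant times $m^{-3/2}$. The number of leaves satisfies $L(T_m)/m\to\mu(0)$ in probability. The height of $T_m$ divided by $\sqrt m$ is tight.

*Proof of Proposition 1.9.* Put $W=n^{5/8}$ and
$$\varphi(x)=\Big(\frac{n-x}W\Big)^{-3/2}\mathbf 1_{\{W\le n-x<2W\}}.$$
Let $\mathbf Q$ and $\mathbf Q'$ be the laws of the coupling in Lemma 7.1 biased by $\varphi(|T|)$ and by $\varphi(\sigma^2M)$, respectively. The mean $\mathbf E\varphi(|T|)$ has order $Wn^{-3/2}=n^{-7/8}$. By Lemma 7.1(1),
$$\mathbf E\big|\varphi(|T|)-\varphi(\sigma^2M)\big|=O(n^{-1}+n^{3/5-3/2})=o(n^{-7/8}).$$
Hence $\mathbf Q$ and $\mathbf Q'$ are at total variation distance $o(1)$, and the conclusions of the lemma hold with high probability under both.

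Under $\mathbf Q'$, the mass $M$ is independent of $\mathcal T$ and $|\sigma^2M-n|\le2W$. By Theorem 1.4, $\mathcal B(\mathcal T_M)$ has order $n^{1/3}$ with high probability. In either kind of tree, a set of diameter $d$ lies in a ball of radius $\lceil d/2\rceil$. Transporting balls through the correspondence, in both directions, gives
$$|\mathcal B(T)-\mathcal B(\mathcal T_M)|\le\lceil n^{1/7}/2\rceil\tag{14}$$
with high probability.

It remains to compare $T_n$ with $T$ under $\mathbf Q$. Let $Y$ be the number of vertices of $T_n$ whose number of strict descendants lies in $[W,2W)$. Choose one uniformly, if there is one, and delete its strict descendants. Call the resulting tree $T_n^-$.

Reversing this operation means grafting a tree at a leaf. So, under the law biased by $Y$, for $W\le n-|t|<2W$,
$$\mathbf P_Y\{T_n^-=t\}=\frac{L(t)\,\mathbf P\{T=t\}\,\mathbf P\{|T|=n-|t|+1\}}{\mu(0)\,\mathbf P\{|T|=n\}\,\mathbf EY}.$$
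This is proportional to $(1+o(1))L(t)\varphi(|t|)\mathbf P\{T=t\}$. Since $L(T)/n$ is bounded and tends to $\mu(0)$ under $\mathbf Q$, this law is at total variation distance $o(1)$ from that of $T$ under $\mathbf Q$.

Summing over $t$ gives $\mathbf EY\sim n\,\mathbf P\{W\le|T|-1<2W\}$, which has order $n/\sqrt W$. Grafting at two leaves shows in the same way that pairs of vertices with disjoint subtrees contribute $(1+o(1))(\mathbf EY)^2$ to $\mathbf EY^2$. The remaining pairs contribute $O(W\,\mathbf EY)=o((\mathbf EY)^2)$, because $W^{3/2}=o(n)$. Thus $Y/\mathbf EY\to1$ in $L^2$, and the bias by $Y$ can be removed.

We may therefore couple $T_n^-$ with $T$ under $\mathbf Q'$ so that they agree with high probability. The deleted subtree has height $O(\sqrt W)=o(n^{1/3})$ in probability, so one further ball of radius $\mathcal B(T_n^-)$ covers it. Hence, with high probability,
$$\mathcal B(T_n^-)\le\mathcal B(T_n)\le\mathcal B(T_n^-)+1.$$
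Together with (14), this proves the proposition. ∎

## Appendix A. Postponed proof from Section 3

*Proof of Lemma 3.1.* For (1), put $e=F-\mathcal AF$ and $I(M)=\int_0^MF(s)s^{-1/2}\,ds$. Then $\mathcal AF=\frac32M^{-1/2}I$, and $(M^{-3/2}I)'=M^{-2}e$ almost everywhere. This derivative is integrable at infinity. So $\frac32M^{-3/2}I$ has a limit $c$, and
$$F(M)=cM+e(M)-\tfrac32M\int_M^\infty s^{-2}e(s)\,ds.$$
Both error bounds follow.

For (2), we have $\frac54\cdot3\,\mathbf E\Delta^\gamma=\frac{15}{4(2\gamma+1)}<1$. There are thus $\rho<1$ and $M_0$ such that $\frac{15}4\mathbf E(1+M\Delta)^\gamma\le\rho(1+M)^\gamma$ for $M\ge M_0$. The finite numbers $S_L=\sup_{M\le L}F(M)/(1+M)^\gamma$ satisfy $S_L\le\max(S_{M_0},\rho S_L+K)$, so they are bounded. ∎

## References

[1] D. Aldous. The continuum random tree I. *Ann. Probab.* 19 (1991), 1–28.

[2] D. Aldous. The continuum random tree III. *Ann. Probab.* 21 (1993), 248–289.

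[3] D. Aldous. Recursive self-similarity for random trees, random triangulations and Brownian excursion. *Ann. Probab.* 22 (1994), 527–545.

[4] C. Atamanchuk, S. Briend, S. Donderwinkel and E. Herrera. Packing and covering random trees. arXiv:2610.40150, 2026.

[5] S. Bessy, A. Bonato, J. Janssen, D. Rautenbach and E. Roshanbin. Burning a graph is hard. *Discrete Appl. Math.* 232 (2017), 73–87.

[6] A. Bonato, J. Janssen and E. Roshanbin. How to burn a graph. *Internet Math.* 12 (2016), 85–100.

[7] D. Croydon and B. Hambly. Self-similarity and spectral asymptotics for the continuum random tree. *Stochastic Process. Appl.* 118 (2008), 730–754.

[8] L. Devroye, A. Eide and P. Prałat. Burning random trees. *Electron. Commun. Probab.* 30 (2025). arXiv:2404.01545.

[9] K. Fan. Minimax theorems. *Proc. Natl. Acad. Sci. USA* 39 (1953), 42–47.

[10] X. D. He, S. Hu, J. Obłój and X. Y. Zhou. Two explicit Skorokhod embeddings for simple symmetric random walk. *Stochastic Process. Appl.* 129 (2019), 3431–3445.

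[11] S. Janson. Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation. *Probab. Surv.* 9 (2012), 103–252.

[12] S. Janson and R. Neininger. The size of random fragmentation trees. *Probab. Theory Related Fields* 142 (2008), 399–442.

[13] S. Norin and J. Turcotte. The Burning Number Conjecture holds asymptotically. *J. Combin. Theory Ser. B* 168 (2024), 208–235.

[14] A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.

[15] Q. Wu and Y. Lu. Exact random covers of metric trees: balanced rounding, duality, and sharp thresholds. arXiv:2608.18967, 2026.
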